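\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On Harnack's inequality and subexponential growth
of Lebesgue constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bialas-Ciez, Kosek and Stawiska characterized the arrays of nodes in a
regular planar compact set whose Lebesgue constants grow subexponentially.
We give a short proof of their theorem. Starting from the definition of the
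Green function, it uses only the maximum principle and Harnack's inequality.
For connected sets the same argument gives an explicit estimate of the
Lebesgue constants.
\end{abstract}

\section{Introduction}

The quality of Lagrange interpolation on a compact set $E\subset\C$ is
measured by the Lebesgue constants $\Lambda_n(E)$ of the nodes. Let $E$ be
regular and polynomially convex. If $\Lambda_n(E)^{1/n}\to1$, then the nodes
are distributed according to the equilibrium measure, and every function
holomorphic near $E$ is the uniform limit of its interpolation polynomials
(see \cite{BBCL} and the survey \cite{survey}). This growth condition can be
hard to check. For Leja points it was obtained on a large class of sets by
R.~Taylor and V.~Totik \cite{TT} and on all nonpolar compact sets by Totik
\cite{To23}. Polynomial bounds on the real line can be found in \cite{AN} and
\cite{Po}.

In their work on approximation by polynomial Julia sets, L.~Bialas-Ciez,
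M.~Kosek and M.~Stawiska found a criterion which involves only the distances
between the nodes (the definitions are recalled in Sections \ref{s:green} and
\ref{s:lagrange}):

\begin{mainthm}[{\cite[Main Theorem 1.2]{BKS}}]\label{main}
Let $E\subset\C$ be compact, polynomially convex and regular. For every
$n\ge1$ choose distinct points $\zeta_0^{(n)},\dots,\zeta_n^{(n)}\in E$, and
denote their Lebesgue constant by $\Lambda_n(E)$. Then
\begin{equation}\label{A}
\lim_{n\to\infty}\Lambda_n(E)^{1/n}=1
\end{equation}
if and only if
\begin{equation}\label{B}
\lim_{n\to\infty}\ \min_{0\le k\le n}\ \prod_{j\ne k}
\bigl|\zeta_j^{(n)}-\zeta_k^{(n)}\bigr|^{1/n}=\capa E.
\end{equation}
\end{mainthm}

The proof in \cite{BKS}, the only earlier one known to us, depends on three
substantial results. The first is Totik's theorem \cite{To95} that the Markov
constants of a regular set are subexponential. The second is the
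Fekete--Szeg\H o theorem identifying the capacity with the transfinite
diameter. The third, taken from \cite{BBCL}, says that \eqref{A} makes the
Vandermonde determinants asymptotically maximal, and that this in turn gives
equidistribution of the nodes and hence the asymptotics of the node
polynomials.

Our proof needs none of these results. No derivatives, determinants, measures
or energies occur in it. Both implications are read off from one harmonic
function,
\[
h_n=\frac1n\log|L_n|-g_E,
\]
where $g_E$ is the Green function and $L_n$ is the fundamental Lagrange
polynomial with the smallest denominator. Condition \eqref{B} means that
$h_n(\infty)\to0$. For any choice of nodes, $h_n$ is almost nonnegative away
from $E$. Harnack's inequality therefore carries its smallness from infinity
to a level set of $g_E$, and there $h_n$ controls the whole Lebesgue function.

The ingredients have a history. The choice of $L_n$, its comparison with the
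other fundamental polynomials and the resulting lower bound for $h_n$ are taken
from J.~Siciak's treatment of Fekete points \cite[Theorem 1]{Si}. In
\cite[Theorem 3.19]{BKS} his argument is extended to arbitrary nodes in order
to approximate $g_E$, but it plays no part in the proof of the equivalence.
Combining a one-sided bound for harmonic functions with their values at
infinity is familiar from the Kalm\'ar--Walsh theorem (see
\cite[Chapter VII]{Wa}), where the bound is an upper one. Our contribution is
to observe that Siciak's lower bound, used in this way, already yields Main
Theorem \ref{main}. We prove the bound in the few lines that it takes.

Section \ref{s:lagrange} contains the complete proof. Section \ref{s:rate} is
a supplement, in which the same argument is made quantitative for connected
sets.

\section{The Green function and its level sets}\label{s:green}

A compact set $E\subset\C$ is polynomially convex exactly when
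$\C\setminus E$ is connected. For this and the other standard facts in this
section see \cite{Ra}.

\begin{defin}\label{def:green}
A polynomially convex compact set $E$ is \emph{regular} if there is a
continuous function $g_E\colon\C\to[0,\infty)$ which vanishes precisely on
$E$, is harmonic in $\C\setminus E$, and for which $g_E(z)-\log|z|$ has a
finite limit at infinity. This function is the \emph{Green function} of $E$.
The \emph{logarithmic capacity} of $E$ is given by
\[
\lim_{z\to\infty}\bigl(g_E(z)-\log|z|\bigr)=-\log\capa E .
\]
\end{defin}

\begin{nota}
For $\eps>0$ we write
\[
S_\eps:=\{z\in\C:g_E(z)=\eps\},\qquad
\Omega_\eps:=\{z\in\C:g_E(z)>\eps\}\cup\{\infty\}.
\]
\end{nota}

The set $S_\eps$ is compact and disjoint from $E$. It contains the boundary of
$\Omega_\eps$ and also the boundary of the bounded open set
$\{g_E<\eps\}\supset E$. Moreover, $\Omega_\eps$ is connected. Indeed, a
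component not containing $\infty$ would be bounded, with $g_E=\eps$ on its
boundary and $g_E>\eps$ inside, contrary to the maximum principle.

Apart from the maximum principle we need one classical fact.

\begin{prop}[{Harnack's inequality, see \cite[Section 1.3]{Ra}}]\label{harnack}
Let $\Omega$ be a domain in the Riemann sphere with $\infty\in\Omega$, and let
$K\subset\Omega$ be compact. There is a constant $H=H(\Omega,K)$ such that
$\max_K u\le H\,u(\infty)$ for every nonnegative harmonic function $u$ in
$\Omega$.
\end{prop}

\section{Lagrange interpolation polynomials}\label{s:lagrange}

Let $E$ and the nodes be as in Main Theorem \ref{main}. We abbreviate
$\zeta_k^{(n)}$ to $\zeta_k$.

\begin{nota}
For $k\in\{0,\dots,n\}$ let
\[
\Delta_n^{(k)}:=\prod_{j\ne k}(\zeta_k-\zeta_j),\qquad
L_n^{(k)}(z):=\frac1{\Delta_n^{(k)}}\prod_{j\ne k}(z-\zeta_j).
\]
The \emph{Lebesgue function} and the \emph{Lebesgue constant} are
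\[
\lambda_n(z):=\sum_{k=0}^n\bigl|L_n^{(k)}(z)\bigr|,\qquad
\Lambda_n(E):=\max_E\lambda_n .
\]
For each $n$ we number the nodes so that
$\delta_n:=\min_k|\Delta_n^{(k)}|$ is attained at $k=0$, and we put
$L_n:=L_n^{(0)}$.
\end{nota}

Since $\sum_kL_n^{(k)}\equiv1$, we have $\lambda_n\ge1$ in $\C$. Since
$\lambda_n$ is subharmonic, the maximum principle gives
\begin{equation}\label{max}
1\le\Lambda_n(E)\le\max_{S_\eps}\lambda_n,\qquad \eps>0.
\end{equation}

\subsection{Estimates for an arbitrary array}

The polynomial $L_n$ has degree $n$, its zeros lie in $E$, and its leading
coefficient has modulus $1/\delta_n$. Hence
\[
h_n:=\frac1n\log|L_n|-g_E
\]
is harmonic in $\C\setminus E$ and has a finite limit at infinity. It thus
extends harmonically to that point, with
\begin{equation}\label{infty}
h_n(\infty)=\log\frac{\capa E}{\delta_n^{1/n}} .
\end{equation}

\begin{lem}[{cf.\ \cite[Theorem 1]{Si}, \cite[Theorem 3.19]{BKS}}]\label{lem}
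Let $\eps>0$. For all sufficiently large $n$,
\begin{align}
h_n(\infty)&\le\tfrac1n\log\Lambda_n(E), \label{one}\\
\tfrac1n\log\lambda_n&\le h_n+2\eps\quad\text{on }S_\eps, \label{two}\\
0&\le h_n+2\eps\quad\text{in }\Omega_\eps. \label{three}
\end{align}
\end{lem}

\begin{proof}
On $\partial E$ we have $g_E=0$ and $|L_n|\le\Lambda_n(E)$. So \eqref{one}
holds for every $n$, by the maximum principle in
$(\C\setminus E)\cup\{\infty\}$.

For $z\notin E$ the minimality of $|\Delta_n^{(0)}|$ gives
\begin{equation}\label{compare}
\bigl|L_n^{(k)}(z)\bigr|
=\frac{|\Delta_n^{(0)}|}{|\Delta_n^{(k)}|}\,
 \frac{|z-\zeta_0|}{|z-\zeta_k|}\,|L_n(z)|
\le\frac{|z-\zeta_0|}{|z-\zeta_k|}\,|L_n(z)| .
\end{equation}
On $S_\eps$ the last fraction is at most
$C_\eps:=1+\diam E/\dist(S_\eps,E)$. As soon as $(n+1)C_\eps\le e^{n\eps}$,
summation over $k$ gives $\lambda_n\le e^{n\eps}|L_n|$ on $S_\eps$. This is
\eqref{two}, because $g_E=\eps$ there.

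Finally, \eqref{two} and $\lambda_n\ge1$ show that $h_n+2\eps\ge0$ on
$\partial\Omega_\eps$, and \eqref{three} follows from the minimum principle.
\end{proof}

\subsection{Subexponential growth of the Lebesgue constants}

\begin{proof}[Proof of Main Theorem \ref{main}]
By \eqref{infty}, condition \eqref{B} says that $h_n(\infty)\to0$.

\medskip
\noindent$\eqref{A}\Longrightarrow\eqref{B}$.
Let $\eps>0$. By \eqref{three} and \eqref{one}, for large $n$ we have
\[
-2\eps\le h_n(\infty)\le\tfrac1n\log\Lambda_n(E).
\]
The right-hand side tends to $0$ and $\eps$ is arbitrary, so
$h_n(\infty)\to0$.

\medskip
\noindent$\eqref{B}\Longrightarrow\eqref{A}$.
Fix $\tau>0$ and take $H=H(\Omega_\tau,S_{2\tau})$ from Proposition
\ref{harnack}. Let $0<\eps<\tau$. For large $n$ the harmonic function
$h_n+2\eps$ is nonnegative in $\Omega_\eps\supset\Omega_\tau$, by
\eqref{three}. Using \eqref{max} and \eqref{two} on $S_{2\tau}$, and then
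Harnack's inequality, we get for large $n$
\[
0\le\tfrac1n\log\Lambda_n(E)\le4\tau+\max_{S_{2\tau}}h_n
\le4\tau+H\bigl(h_n(\infty)+2\eps\bigr).
\]
Hence $\limsup_n\frac1n\log\Lambda_n(E)\le4\tau+2H\eps$. The constant $H$ does
not depend on $\eps$, so letting first $\eps\to0$ and then $\tau\to0$ gives
\eqref{A}.
\end{proof}

We close the section with two comments on the hypotheses.

\begin{rem}
Polynomial convexity is only a convenience. Let $E$ be any compact set whose
polynomially convex hull $\widehat E$ is regular. Then
$\capa E=\capa\widehat E$. Also $\Lambda_n(E)=\Lambda_n(\widehat E)$ by the
maximum principle, because $\partial\widehat E\subset E$. So the equivalence
holds for $E$ as well.
\end{rem}

\begin{exa}
Regularity cannot be omitted. The standard non-regular set
$E=\{|z|\le1\}\cup\{2\}$ is polynomially convex and has capacity $1$. Take as
nodes the roots of $z^{n+1}=1$, with $\zeta_0=1$. Then $\delta_n=n+1$, so
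\eqref{B} holds. However,
$\Lambda_n(E)\ge|L_n(2)|=(2^{n+1}-1)/(n+1)$, so \eqref{A} fails.
\end{exa}

\section{An estimate of the rate of growth}\label{s:rate}

When $E$ is connected, the constants $C_\eps$ and $H$ can be replaced by
explicit ones, and we obtain an inequality for each single $n$.

\begin{prop}\label{rate}
Let $E$ and the nodes be as in Main Theorem \ref{main}, and suppose that $E$
is connected. Put
\[
A_n:=\log\frac{e\,(n+1)(2n+1)^2(\capa E)^n}{\delta_n}.
\]
Then for every $n\ge1$ we have $A_n\ge0$ and
\[
\log\frac{(\capa E)^n}{\delta_n}\le\log\Lambda_n(E)\le A_n+\sqrt{8nA_n}.
\]
\end{prop}

\begin{proof}
The lower bound is \eqref{one}, which was proved for all $n$. Let $\psi$ map
$\{|w|>1\}$ conformally onto $\C\setminus E$, with
$\psi(w)=w\capa E+O(1)$ at infinity. Then $g_E(\psi(w))=\log|w|$. For
$\zeta\in E$ the function $f(t)=\capa E/(\psi(1/t)-\zeta)$ is univalent in the
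unit disk, with $f(0)=0$ and $f'(0)=1$. Koebe's growth theorem
\cite[Theorem 2.6]{Du} states that every such function satisfies
\[
\frac{|t|}{(1+|t|)^2}\le|f(t)|\le\frac{|t|}{(1-|t|)^2}.
\]
We use this for $\zeta=\zeta_0$ and for $\zeta=\zeta_k$. If $g_E(z)\ge1/n$, it
yields
\[
\frac{|z-\zeta_0|}{|z-\zeta_k|}
\le\left(\frac{e^{g_E(z)}+1}{e^{g_E(z)}-1}\right)^2
\le\left(1+\frac2{g_E(z)}\right)^2\le(2n+1)^2 .
\]
Put $u:=nh_n+1+\log\bigl((n+1)(2n+1)^2\bigr)$, so that $u(\infty)=A_n$.
Summing \eqref{compare} over $k$ we obtain
\[
0\le\log\lambda_n\le u+n\tau\quad\text{on }S_{\tau+1/n},\qquad\tau\ge0 .
\]
The case $\tau=0$ shows that $u\ge0$ in $\Omega_{1/n}$, and in particular
$A_n\ge0$. Now let $\tau>0$. Harnack's inequality for a disk
\cite[Theorem 1.3.1]{Ra}, applied to $t\mapsto u(\psi(e^{1/n}/t))$ at
$|t|=e^{-\tau}$, gives
\[
u\le\frac{1+e^{-\tau}}{1-e^{-\tau}}\,A_n\le\Bigl(1+\frac2\tau\Bigr)A_n
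\quad\text{on }S_{\tau+1/n}.
\]
By \eqref{max}, $\log\Lambda_n(E)\le A_n+2A_n/\tau+n\tau$. It remains to take
the infimum over $\tau>0$.
\end{proof}

For instance, if $\delta_n\ge n^{-p}(\capa E)^n$ for some $p$ and all large
$n$, then $\log\Lambda_n(E)=O(\sqrt{n\log n}\,)$. We do not claim that this
rate is sharp.

\begin{thebibliography}{99}

\bibitem{AN} V. Andrievskii and F. Nazarov, \emph{A simple upper bound for
Lebesgue constants associated with Leja points on the real line},
arXiv:2111.04607.

\bibitem{BKS} L. Bialas-Ciez, M. Kosek and M. Stawiska, \emph{On Lagrange
polynomials and the rate of approximation of planar sets by polynomial Julia
sets}, J. Math. Anal. Appl. 464 (2018); arXiv:1709.06630 (we use the numbering
of the arXiv version).

\bibitem{survey} T. Bloom, L. P. Bos, J.-P. Calvi and N. Levenberg,
\emph{Polynomial interpolation and approximation in $\C^d$}, arXiv:1111.6418.

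\bibitem{BBCL} T. Bloom, L. Bos, C. Christensen and N. Levenberg,
\emph{Polynomial interpolation of holomorphic functions in $\C$ and $\C^n$},
Rocky Mountain J. Math. 22 (1992), 441--470.

\bibitem{Du} P. L. Duren, \emph{Univalent Functions}, Springer, New York,
1983.

\bibitem{Po} C. Pouchol, \emph{Lebesgue constants of Leja sequences: a
universal lower bound and improved upper bounds on the real line},
arXiv:2607.01836.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge Univ. Press, Cambridge, 1995.

\bibitem{Si} J. Siciak, \emph{Degree of convergence of some sequences in the
conformal mapping theory}, Colloq. Math. 16 (1967), 49--59.

\bibitem{TT} R. Taylor and V. Totik, \emph{Lebesgue constants for Leja
points}, IMA J. Numer. Anal. 30 (2010), 462--486.

\bibitem{To95} V. Totik, \emph{Markoff constants for Cantor sets}, Acta Sci.
Math. (Szeged) 60 (1995), 715--734.

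\bibitem{To23} V. Totik, \emph{The Lebesgue constants for Leja points are
subexponential}, J. Approx. Theory 287 (2023).

\bibitem{Wa} J. L. Walsh, \emph{Interpolation and Approximation by Rational
Functions in the Complex Domain}, 5th ed., Amer. Math. Soc., Providence, RI,
1969.

\end{thebibliography}

\end{document}
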